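\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\stab}{\stackrel{\mathrm{stably}}\Longrightarrow}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CLTs for averaged SGD for singular critical sets]{Central limit theorems for stochastic gradient descent with averaging for singular critical sets}
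\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for averaged stochastic gradient descent that assumes nothing about the geometry of the critical points. For every real analytic model and almost every value of the data parameter, for instance almost every label vector, the outputs of the model, averaged along a bounded run, are asymptotically normal with rate $n^{-1/2}$ and the classical sandwich covariance. The critical set may be singular and the Hessian arbitrarily degenerate. For nonsmooth tame models, such as ReLU networks, the same rate holds up to logarithms. The step-sizes have to decay only slightly faster than $n^{-1/2}$. An example shows that one can neither average the parameters instead of the outputs nor dispense with the exceptional null set.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic gradient descent (SGD) approximates critical points of a function from noisy evaluations of its gradient. The scheme goes back to Robbins and Monro \cite{RM51}. Ruppert \cite{Rup88} and Polyak and Juditsky \cite{PJ92} showed that it becomes statistically optimal if the step-sizes decay slowly and the iterates are averaged. Near a minimiser with invertible Hessian $H$, the error of the average is asymptotically $n^{-1/2}H^{-1}\cN(0,\Sigma)$, where $\Sigma$ is the covariance of the noise.

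The loss of a neural network rarely has such a minimiser. Dereich and Kassing \cite{DK23} therefore extended the central limit theorem (CLT) to a manifold of minimisers with nondegenerate Hessian in the normal directions, for step-sizes $n^{-\gamma}$ with $\gamma\in(\frac34,1)$ in the most regular case. Such manifolds also underlie \cite{FGJ20,LWA22}. Davis, Drusvyatskiy and Jiang \cite{DDJ24} obtained an optimal CLT for nonsmooth problems with an isolated solution on an active manifold. These results rest on nondegeneracy conditions which are hard to verify for a network, and often false: where neurons vanish or coincide, the critical set branches and the loss may grow at high order \cite{Wat09}. For general analytic landscapes, bounded runs are known to converge if $\gamma>\frac23$ \cite{Tad15,DK24,QMM24}. For nonsmooth semialgebraic functions, bounded subgradient sequences with steps $1/n$ converge \cite{LS25,CS26}. We know of no CLT in this generality.

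Our setting is the following. Given $F_0:\R^d\to\R$ and an \emph{output map} $\Phi:\R^d\to\R^m$, the objective with \emph{data parameter} $p\in\R^m$ is
$$F_p(x)=F_0(x)-\langle p,\Phi(x)\rangle .$$
In least squares regression, $\Phi(x)$ lists the predictions of the network with weights $x$, and $p$ is proportional to the vector of labels. We study the recursion
\begin{equation}\label{sgd}
X_n=X_{n-1}-\gamma_n(g_n-D_n),
\end{equation}
where
\begin{enumerate}
\item[(I)] $g_n$ belongs to the Clarke subdifferential $\partial F_p(X_{n-1})$, so that $g_n=\nabla F_p(X_{n-1})$ in the smooth case,
\item[(II)] $D_n\in\R^d$ is the \emph{perturbation} and $\gamma_n>0$ the \emph{step-size}.
\end{enumerate}
In place of the average $\bar X_n=\frac1n\sum_{k=1}^nX_{k-1}$ of the parameters we consider the \emph{averaged output}
$$\bar\Phi_n=\frac1n\sum_{k=1}^n\Phi(X_{k-1}).$$
Averaging predictors is familiar from online learning \cite{CCG04}. We address the two questions of \cite{DK23} without the manifold hypothesis.
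\begin{itemize}
\item Does averaging give the optimal rate for an arbitrary landscape?
\item Which step-sizes should be used?
\end{itemize}

For every analytic model, almost every $p$ and the usual sampling noise, we show that bounded runs converge to a critical point $X_\infty$ and
$$\sqrt n\,\bigl(\bar\Phi_n-\Phi(X_\infty)\bigr)\stab D\Phi(X_\infty)\,\bigl(D^2F_p(X_\infty)\bigr)^+\,\cN\bigl(0,\Sigma(X_\infty)\bigr),$$
where $^+$ denotes the Moore--Penrose inverse. The step-sizes $n^{-1/2}e^{-\sqrt{\log n}}$ work for all models at once. The step-sizes $n^{-\gamma}$ work for $\gamma$ in a model-dependent interval $(\frac12,\bar\gamma)$, whereas the whole range $(\frac34,1)$ can fail.

Taking $p$ generic does not remove the singularities. For $\Phi(x)=(x_1x_2)^2$, $F_0=\Phi^2/2$ and every $p<0$, the minimisers form a cross, at whose centre the Hessian vanishes. This distinguishes our setting from the generic linear perturbations of \cite{DIL16,DDJ24}, which correspond to $\Phi=\mathrm{id}$ and destroy the symmetries of a network.

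What genericity does provide is a substitute for linearisation. For almost every $p$ and every critical point $b$ there is a Lipschitz matrix field $v$ with
\begin{equation}\label{poisson}
\bigl|\Phi(x)-\Phi(b)-v(x)^\top g\bigr|\le C\,|F_p(x)-F_p(b)|\qquad\text{for all }x\text{ and }g\in\partial F_p(x).
\end{equation}
This plays the role of the Poisson equation in \cite{BMP90}. Summing it along the run produces the Gaussian term and three errors. The first is the excess loss, which we show to be of order $\gamma_n$ up to logarithms, however degenerate $b$ is. The second arises because $v$ is not a gradient. We bound it by dyadic chaining, as in Young integration \cite{You36,Gub04}. The third is the motion along the critical set, which we bound after subtracting a linear system that carries the main fluctuations.

Lipschitz vector fields adapted to singular sets go back to Mostowski \cite{Mos85} and Parusi\'nski \cite{Par94}. The associated stratifications were brought into the study of subgradient methods in \cite{LS25,CS26}. We construct the fields differently. On finitely many points they are obtained by differentiating definable arcs, a classical device for \L ojasiewicz-type inequalities. The finiteness principle of Fefferman and Shvartsman \cite{FS18} then makes them global.

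Section~\ref{s:main} states the results. Section~\ref{s:geo} constructs the vector fields, Section~\ref{s:path} derives pathwise error bounds, and Section~\ref{s:proof} proves the theorems. The appendix contains the example that delimits them.

We write $a_n\preceq b_n$ if $|a_n|\le(\log n)^Cb_n$ for some $C$ and all large $n$, uniformly in any further variables. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded above and below by positive constants.

\section{The central limit theorem}\label{s:main}

\begin{defi}
A pair $(F_0,\Phi)$ of locally Lipschitz maps is a \emph{tame model} if its restrictions to closed balls are definable in a polynomially bounded o-minimal structure on the real field. A point $b$ is \emph{critical} for $F_p$ if $0\in\partial F_p(b)$.
\end{defi}

Every pair built by composition from real analytic functions and continuous piecewise polynomials is tame, since its restrictions are globally subanalytic \cite{DM96}. As in \cite{DK23}, $Y_n$ converges \emph{stably on an event $A$} to a random distribution $\kappa$ if $\E[\mathbf 1_Bf(Y_n)]\to\E[\mathbf 1_B\int f\,d\kappa]$ for all events $B\subset A$ and all bounded continuous $f$.

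\begin{theorem}\label{thm:clt}
Let $(F_0,\Phi)$ be a tame model and $R>0$. There are $\bar\gamma\in(\frac12,1)$ and a Lebesgue null set $\mathcal P\subset\R^m$, depending only on the model and $R$, with the following property. Let $p\notin\mathcal P$ and let $(X_n)$ satisfy \eqref{sgd}, with $X_{n-1}$ and $g_n$ measurable with respect to $\cF_{n-1}$ for a filtration $(\cF_n)$. Assume:
\begin{enumerate}
\item[(A.1)] \emph{Step-sizes.} For some $C_\gamma>0$, either $\gamma_n=C_\gamma n^{-\gamma}$ with $\gamma\in(\frac12,\bar\gamma)$, or $\gamma_n=C_\gamma n^{-1/2}e^{-\sqrt{\log n}}$.
\item[(A.2)] \emph{Perturbation.} $D_n=\xi(X_{n-1},Z_n)$, where $\xi$ is measurable and the $Z_n$ are identically distributed, adapted and independent of $\cF_{n-1}$. For $|x|\le R$ one has $\E[\xi(x,Z_1)]=0$ and $|\xi(x,z)|\le\psi(z)$, where $\E[e^{c\psi(Z_1)}]<\infty$ for some $c>0$.
\item[(A.3)] \emph{Smooth region.} $\cS\subset\R^d$ is a possibly empty open set on which $F_0$ and $\Phi$ are $C^3$. On every closed ball in $\cS$, the map $\xi(\cdot,z)$ is Lipschitz with constant $\cO(\psi(z))$. For $x\in\cS$ and all $z$, the vector $\xi(x,z)$ lies in the span of $\nabla\Phi_1(x),\dots,\nabla\Phi_m(x)$.
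\end{enumerate}
Let $\mathbb B=\{\sup_n|X_n|\le R\}$ and $\Sigma(x)=\operatorname{cov}(\xi(x,Z_1))$. Then:
\begin{enumerate}
\item \emph{Rate for the outputs.} Almost surely on $\mathbb B$, $(X_n)$ converges to a critical point $X_\infty$ of $F_p$, and $\bar\Phi_n-\Phi(X_\infty)\preceq n^{-1/2}$.
\item \emph{CLT for the outputs.} On $\mathbb B\cap\{X_\infty\in\cS\}$, put $J=D\Phi(X_\infty)(D^2F_p(X_\infty))^+$. On this event, almost surely,
\begin{equation}\label{expansion}
\bar\Phi_n-\Phi(X_\infty)=\frac1n\sum_{k=1}^nJ\,\xi(X_\infty,Z_k)+o(n^{-1/2}),
\end{equation}
and $\sqrt n\,(\bar\Phi_n-\Phi(X_\infty))\stab J\,\cN(0,\Sigma(X_\infty))$.
\end{enumerate}
\end{theorem}

With the second choice in (A.1) one can take the union over $R\in\N$. The conclusions then hold on the event that the run is bounded.

\begin{rem}[Scope]
(1) \emph{Finite data sets.} Let $\Phi_i(x)$ be the prediction of a network at the $i$-th of $m$ inputs. Let the $i$-th loss be $\frac12(\Phi_i-y_i)^2$ or $\log(1+e^{\Phi_i})-y_i\Phi_i$, plus an analytic regulariser if desired. Up to a constant, the mean loss has the form $F_p$ with $p=y/m$. The noise caused by minibatch sampling, or by adding Gaussian noise to the labels, is a linear combination of the $\nabla\Phi_i$. For analytic activation functions one can thus take $\cS=\R^d$. The CLT holds for \emph{every architecture, all inputs and almost all real labels}. For ReLU networks, differentiated at kinks with an element of Clarke's Jacobian of $\Phi$, part (1) holds for all bounded runs. Part (2) holds whenever the network is smooth near the limit.

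(2) \emph{General data distributions.} Let the loss $\cL(x,z)$ be analytic on $\R^d\times\R^k$, let $\pi$ be a compactly supported distribution, and put $F_0=\int\cL(\cdot,z)\,\pi(dz)$. Consider the functions $(x,u)\mapsto\langle u,\nabla_x\cL(x,z)\rangle$ on $\{|x|\le R+1,\ |u|=1\}$. By Noetherianity \cite{Fri67}, finitely many of them, say those with $z=z_1,\dots,z_m$, have the same common zeros as the whole family. With $\Phi_i=\cL(\cdot,z_i)$, condition (A.3) then holds on $\{|x|<R+1\}$. So the CLT applies to sampling from the normalised mixture $\pi+\sum_iq_i\delta_{z_i}$ for almost all $q\in(0,\infty)^m$. Further points $z_i$ can be added at will.
\end{rem}

\begin{rem}[Optimality]
Suppose that $\xi(x,z)=D\Phi(x)^\top z$ with centred $Z_n\in\R^m$. Then step $n$ is a gradient step for $F_{p+Z_n}$, and the empirical objective is $F_{p+\bar Z_n}$ with $\bar Z_n=\frac1n\sum_{k\le n}Z_k$. By Proposition~\ref{p:poisson}, $X_\infty$ belongs to a $C^2$-family $\beta(q)$ of critical points of $F_q$. Differentiating $\nabla F_q(\beta(q))=0$ gives $D(\Phi\circ\beta)(p)=J\,D\Phi(X_\infty)^\top$. Hence \eqref{expansion} reads
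$$\bar\Phi_n=\Phi\bigl(\beta(p+\bar Z_n)\bigr)+o(n^{-1/2}).$$
A single pass thus matches the exact solution of the empirical problem on the same branch. For Gaussian $Z_n$, the right hand side attains the local asymptotic minimax bound for estimating $\Phi\circ\beta$ from $p+Z_1,\dots,p+Z_n$, see \cite[Chapter 8]{vdV98}.
\end{rem}

\begin{rem}[Limitations]
Boundedness is assumed, and $X_\infty$ need not be a minimiser. We do not prove a CLT at limit points on a kink. The set $\mathcal P$ may contain the value of $p$ at which a singular model is exactly specified, and the rate can then be slower, see the appendix. The theorem of \cite{DK23} excludes no data and is not contained in ours.
\end{rem}

Theorem~\ref{thm:clt} follows from a deterministic statement. Put $\delta_n=\sqrt n\,\gamma_n$.

\begin{theorem}\label{thm:path}
Let $\bar\gamma$ and $\mathcal P$ be as above and $p\notin\mathcal P$. Let $(X_n)$ satisfy \eqref{sgd} and {\rm(A.1)}, with $|X_n|\le R$ for all $n$. Assume:
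\begin{enumerate}
\item[(B.1)] $\sum_{k=l+1}^nD_k\preceq\sqrt{n-l}$ \ for $n/8\le l<n$.
\end{enumerate}
Then $(X_n)$ converges to a critical point $X_\infty$ of $F_p$, with $X_n-X_\infty\preceq\delta_n$ and $\bar\Phi_n-\Phi(X_\infty)\preceq n^{-1/2}$. Assume in addition:
\begin{enumerate}
\item[(B.2)] $F_0$ and $\Phi$ are $C^3$ near $X_\infty$, and the orthogonal projection $\Pi$ onto $\ker D\Phi(X_\infty)$ satisfies $\sum_{k=l+1}^n\Pi D_k\preceq\delta_n\sqrt{n-l}$ \ for $n/8\le l<n$.
\end{enumerate}
Then $\bar\Phi_n-\Phi(X_\infty)=\frac1n\sum_{k=1}^nJD_k+o(n^{-1/2})$, with $J$ as above.
\end{theorem}

\section{Geometric preliminaries}\label{s:geo}

Fix the model and $R$. Composing $F_0$ and $\Phi$ with the projection onto the ball of radius $R+2$ does not affect the theorems. So we assume that they are definable and globally Lipschitz.

We use cell decomposition, the monotonicity theorem, definable choice and uniform finiteness freely \cite{DM96}. A definable set without interior points is called \emph{small}. It is a nowhere dense null set. If $S\subset(0,1)\times\R^k$ is small, then $\{t:(t,s)\in S\}$ is finite for all $s$ outside a small set. We also need three facts.

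\begin{enumerate}
\item[(F1)] \cite[Proposition 5.2]{Mil94} For a definable function $f(q,t)$ there is a finite set of exponents such that, for each $q$, either $f(q,t)=0$ for small $t>0$, or $f(q,t)/t^h$ has a finite nonzero limit as $t\downarrow0$ for one of these exponents $h$. In the latter case $t\,\partial_tf/f\to h$, by monotonicity and l'H\^opital's rule.
\item[(F2)] \cite{BDLS07} There is a finite partition of $\R^d$ into definable $C^1$-manifolds, on each of which $F_0$ and $\Phi$ are $C^1$, such that the tangential component of any $g\in\partial F_p(x)$ is the gradient of $F_p$ along the manifold through $x$. (Apply the projection formula to $F_0,\Phi_1,\dots,\Phi_m$ and use the sum rule.) Consequently, if $(p,x)$ depends definably on some variables and $'$ is a partial derivative, then outside a small set
$$[F_p(x)]'=\langle g,x'\rangle-\langle p',\Phi(x)\rangle\qquad\text{for all }g\in\partial F_p(x).$$
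\item[(F3)] \cite[Theorem 1.1]{FS18} Assign to each point $x$ of a metric space a nonempty compact convex set $G(x)\subset\R^d$. If $G$ has an $M$-Lipschitz selection on every subset of at most $2^d$ points, then it has a $C_dM$-Lipschitz selection on the whole space, where $C_d$ depends only on $d$.
\end{enumerate}

\begin{lemma}\label{l:log}
Let $U\subset\R^k$ be open and $f:(0,1)\times U\to\R$ definable. For every $s\in U$ outside a small set there is a $C$ such that $|\nabla_sf(t,s)|\le C|f(t,s)|$ for all small $t$.
\end{lemma}

\begin{proof}
Suppose not. By cell decomposition and (F1) there are then a ball $U'$, a number $t_0$ and an index $j$ with the following properties. On $(0,t_0)\times U'$ the function $f$ is $C^1$, and $f$ and $\partial_{s_j}f$ have constant nonzero signs. The exponent of $f(\cdot,s)$ does not depend on $s\in U'$. Finally, $|\partial_{s_j}\log|f||\to\infty$ as $t\downarrow0$ for each $s\in U'$.

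Take distinct $s,\tilde s\in U'$ that differ only in coordinate $j$. Then $\log|f(t,\tilde s)/f(t,s)|$ stays bounded, since the exponents agree. But it is the integral of $\partial_{s_j}\log|f|$ along a segment, which diverges by Fatou's lemma.
\end{proof}

\begin{defi}\label{d:ext}
Let $b,u\in\R^d$, $\phi:\R^d\to\R$ and $M>0$. The triple $(b,u,\phi)$ is \emph{$M$-extendable} for $F_p$ if for all $x_1,\dots,x_{2^d}\in\R^d$ there are $v_1,\dots,v_{2^d}\in\R^d$ such that, with $x_0=b$ and $v_0=u$,
$$|v_i-v_k|\le M|x_i-x_k|\quad\text{and}\quad|\langle v_i,g\rangle-\phi(x_i)|\le M|F_p(x_i)-F_p(b)|$$
for all $0\le i,k\le2^d$ and $g\in\partial F_p(x_i)$.
\end{defi}

This condition is definable when $\phi$ ranges over a definable family. We identify real numbers with constant functions $\phi$. If it holds, let $G(x)$ be the set of $w$ with $|w-u|\le M|x-b|$ and $|\langle w,g\rangle-\phi(x)|\le M|F_p(x)-F_p(b)|$ for all $g\in\partial F_p(x)$. Then (F3) gives a vector field $v$ on $\R^d$ with
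\begin{equation}\label{field}
v(b)=u,\qquad\Lip(v)\le C_dM,\qquad|\langle v(x),g\rangle-\phi(x)|\le M|F_p(x)-F_p(b)|
\end{equation}
for all $x$ and $g\in\partial F_p(x)$.

\begin{lemma}\label{l:diff}
Let $(p,b)$ depend definably on $(t,s)\in(0,1)\times U$, let $'$ be the derivative in one coordinate of $s$, and put $\phi(x)=[F_p(b)]'+\langle p',\Phi(x)\rangle$. For every $s$ outside a small set there is an $M$ such that $(b,b',\phi)$ is $M$-extendable for $F_p$ for all small $t$.
\end{lemma}

\begin{proof}
Suppose that this fails for all $s$ in a ball. Let $M(t,s)$ be the infimum of $1/t$ and all $M$ for which the triple is $M$-extendable. By monotonicity, $M(t,s)\to\infty$ as $t\downarrow0$. Choose definably points $x_i(t,s)$ that violate Definition~\ref{d:ext} for the constant $M(t,s)/2$. Put $x_0=b$ and $v_i=x_i'$. By (F2),
$$v_i-v_k=(x_i-x_k)',\qquad\langle v_i,g\rangle-\phi(x_i)=[F_p(x_i)-F_p(b)]'.$$
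By Lemma~\ref{l:log}, for $s$ outside a small set these vectors satisfy Definition~\ref{d:ext} with a constant that stays bounded as $t\downarrow0$. This is a contradiction.
\end{proof}

We now construct three kinds of vector fields. The first comes from varying $p$.

\begin{prop}\label{p:poisson}
There is a small set $\mathcal P\subset\R^m$ such that for every $p\notin\mathcal P$ and every critical point $b$ of $F_p$:
\begin{enumerate}
\item[(i)] there is a $C^2$-map $\beta$ near $p$ such that $\beta(p)=b$ and $\beta(q)$ is critical for $F_q$;
\item[(ii)] there are a Lipschitz map $v:\R^d\to\R^{d\times m}$ and a $C$ satisfying \eqref{poisson}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Decompose $\{(p,b):0\in\partial F_p(b)\}$ into $C^2$-cells, taking the coordinates of $p$ first. Exclude the projections that are not open. Every remaining cell has a $C^2$-section through each of its points.

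(ii) Fix $j$. Consider the definable set of those $p$ that have a critical point $b$ such that $(b,u,\Phi_j-\Phi_j(b))$ is not $M$-extendable for any $u$ and $M$. If it contains a ball, choose such a point $b(p)$ definably. Apply Lemma~\ref{l:diff} with $s=p$ and the derivative in $p_j$. Since $0\in\partial F_p(b)$, (F2) gives $[F_p(b)]'=-\Phi_j(b)$. Thus $\phi=\Phi_j-\Phi_j(b)$, a contradiction. So the set is small, and \eqref{field} provides the $j$-th column of $v$.
\end{proof}

The second field strengthens the \L ojasiewicz inequality.

\begin{prop}\label{p:loj}
There are $\alpha\in(0,\frac12)$ and $M$ such that for all $p\in\R^m$ and $c_*\in\R$ there is $c_0>0$ with the following property. If $|b|\le R+1$ and $c=F_p(b)-c_*$ satisfies $0<|c|\le c_0$, then $(b,u,c)$ is $M$-extendable for some $u$ with $|u|\le|c|^\alpha$.
\end{prop}

\begin{proof}
We treat $c>0$, the other case being symmetric. Regard $q=(p,c_*,M)$ as a parameter, and let $Y(q,t)=\{b:|b|\le R+1,\ F_p(b)=c_*+t\}$. Only those $q$ matter for which this set is nonempty for all small $t$. For $b\in Y(q,t)$, let $\omega(b)$ be the infimum of $1$ and all $|u|$ for which $(b,u,t)$ is $M$-extendable.

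Choose $b(q,t)\in Y(q,t)$ definably with $\omega(b)\ge\frac12\sup_{Y(q,t)}\omega$, and put $u=t\,\partial_tb$. As $b$ is bounded, $u\to0$ for $t\downarrow0$. Where $(b,u,t)$ is not $M$-extendable, choose definably points $x_i(q,t)$ that violate Definition~\ref{d:ext}. Elsewhere put $x_i=b$. Let $x_0=b$ and $v_i=t\,\partial_tx_i$.

By (F1) and (F2) there are $M_0$ and $\alpha_0>0$, \emph{independent of $q$}, such that for each $q$ and all small $t$ we have $|u|\le t^{\alpha_0}$, $|v_i-v_k|\le M_0|x_i-x_k|$ and
$$|\langle v_i,g\rangle-t|=\bigl|t\,\partial_t[F_p(x_i)-F_p(b)]\bigr|\le M_0|F_p(x_i)-F_p(b)|.$$
Now take $M=M_0$. Then the $x_i$ do not violate the definition, so $(b,u,t)$ is $M$-extendable. Hence $\sup_{Y(q,t)}\omega\le2t^{\alpha_0}$ for small $t$, and any positive $\alpha<\min(\alpha_0,\frac12)$ works.
\end{proof}

We put $\kappa=1/(1-2\alpha)>1$ and $\bar\gamma=\kappa/(1+\kappa)$. These and the set $\mathcal P$ of Proposition~\ref{p:poisson} are the objects in the theorems.

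From now on $p$ is fixed and $F=F_p$. The third field exists at every scale. Given $a\in\R^d$, $r,\lambda>0$ and $(\nu,\nu_0)\in\R^d\times\R$ with $|\nu|+|\nu_0|\le1$, put
$$Q=\{b:|b-a|\le r,\ |F(b)-F(a)|\le\lambda\},\qquad\ell(b)=\frac{\langle\nu,b-a\rangle}r+\nu_0\frac{F(b)-F(a)}\lambda .$$
Call $b\in Q$ \emph{$M$-good} if there are $u\in\R^d$ and $\phi\in\R$ such that $(b,u,\phi)$ is $M$-extendable and
$$|u|\le Mr,\qquad|\phi|\le M\lambda,\qquad\frac{\langle\nu,u\rangle}r+\frac{\nu_0\phi}\lambda=1 .$$

\begin{prop}\label{p:good}
There is an integer $K\ge2$, independent of $q=(a,r,\lambda,\nu,\nu_0)$, such that for all $\tau\in(0,\frac12]$ the following holds. Among any $K$ points of $Q$ whose $\ell$-values differ pairwise by at least $\tau$, one is $\tau^{-K}$-good.
\end{prop}

\begin{proof}
Let $B(q,M)\subset[-1,1]$ be the set of $\ell$-values of the points that are not $M$-good. These sets form a definable family, so they have boundedly many components. Let $\tau(M)$ be the supremum over $q$ of the lengths of the components. It is definable and nonincreasing. We claim that $\tau(M)\to0$ as $M\to\infty$. By (F1) it then decays like a power, and every sufficiently large $K$ works.

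If the claim fails, we can choose $q(t)$ definably such that $B(q(t),1/t)$ contains an interval of fixed length. Its endpoints converge as $t\downarrow0$. So a fixed open interval $U$ lies in $B(q(t),1/t)$ for all small $t$. For $s\in U$ choose definably a point $b(t,s)$ that is not $1/t$-good and satisfies $\ell(b)=s$. Put $u=\partial_sb$ and $\phi=\partial_s[F(b)]$.

Differentiating $\ell(b)=s$ gives $\langle\nu,u\rangle/r+\nu_0\phi/\lambda=1$. Apply Lemma~\ref{l:log} to $b-a$ and to $F(b)-F(a)$, and Lemma~\ref{l:diff} with constant $p$. For $s$ outside a finite set, they show that $b(t,s)$ is $M$-good with $M$ independent of small $t$. This is a contradiction.
\end{proof}

\section{Pathwise error bounds}\label{s:path}

In this section $\eps>0$ is sufficiently small and $\Lambda=\log(1/\eps)$. Constants $C$ depend only on the model, $R$ and $p$.

\begin{defi}
Let $I_0$ be a compact interval of length at most $1/\eps$. A continuous map $x:I_0\to\R^d$ is an \emph{$\eps$-trajectory} if there are measurable maps $\hat x$ and $g$ with $|\hat x-x|\le\eps$, $g(t)\in\partial F(\hat x(t))$ and
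\begin{equation}\label{traj}
\Bigl|x(t)-x(s)+\int_s^tg\Bigr|\le\sqrt{\eps(t-s)}\qquad\text{for all }s\le t.
\end{equation}
\end{defi}

Fix an $\eps$-trajectory. For a compact interval $I\subset I_0$, let $|I|$ be its length, $r(I)$ the diameter of $x(I)$, and $\osc(I)$ the oscillation of $F\circ x$ on $I$.

\begin{lemma}\label{l:sew}
Let $t-s\le1/\eps$. Let $f$ be a matrix-valued and $h$ a vector-valued function on $[s,t]$ with $|h|\le B/\sqrt\eps$. Suppose that $|f(t')-f(s')|\le A\sqrt{t'-s'}$ and $|\int_{s'}^{t'}h|\le B\sqrt{t'-s'}$ on all subintervals. Then
$$\Bigl|\int_s^t(f-f(s))\,h\Bigr|\le3\Lambda AB\,(t-s).$$
\end{lemma}

\begin{proof}
Split $[s,t]$ into $2^k$ equal intervals. Let $S_k$ be the integral with $f$ frozen at their left endpoints. Then $S_0=0$ and $|S_{k+1}-S_k|\le AB(t-s)/2$. Once the mesh is at most $\eps$, which happens for some $k\le2\log_2(1/\eps)+1$, the integral differs from $S_k$ by at most $AB(t-s)$.
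\end{proof}

Suppose that $\mu\ge\eps$ and $r(I)^2\le\mu|I|$ for all $I\subset[s,t]$. For a Lipschitz vector field $v$, apply the lemma to $f=v(x)^\top$ and $h=g$, which is bounded. With \eqref{traj} this gives
\begin{equation}\label{test}
\Bigl|\langle v(x(s)),x(t)-x(s)\rangle+\int_s^t\langle v(\hat x),g\rangle\Bigr|\le|v(x(s))|\sqrt{\eps(t-s)}+C\Lambda\Lip(v)\,\mu\,(t-s).
\end{equation}

Our first bound says that a trajectory moves at most diffusively while $F$ is nearly constant. Put $\Theta=\Lambda^{4d+1}$.

\begin{prop}\label{p:window}
If $\lambda\ge\eps$ and $\osc(I_1)\le\lambda$, then $r(I_1)^2\le\Theta\lambda|I_1|$.
\end{prop}

\begin{proof}
Let $\eta_j=C_1^{j-d}\Lambda^{-2}$ for $j=0,\dots,d$, with a constant $C_1\ge1$ fixed below. We say that $I\subset I_1$, with $r=r(I)>0$, has \emph{type $j$} if there is a $j$-dimensional subspace $T$ such that for each unit vector $u\in T$ some vector field $v$ satisfies, on $I$,
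$$|v(x)-u|\le\eta_j,\qquad\Lip(v)\le\eta_j/r,\qquad|\langle v(\hat x),g\rangle|\le\eta_j\lambda/r .$$
Every interval has type $0$, and types are inherited by subintervals. Let $\mu_j$ be the least number that is at least $\lambda$ and satisfies $r(I)^2\le\mu_j|I|$ for all $I$ of type $j$. It is finite by \eqref{traj}. We show that
\begin{equation}\label{rec}
\mu_j\le\max\bigl(C\lambda+\mu_j/2,\ \eta_j^{-2}\mu_{j+1}\bigr),
\end{equation}
where the second entry is absent for $j=d$. This yields $\mu_0\le C\Lambda^{4d}\lambda\le\Theta\lambda$.

Let $I=[s,t]$ have type $j$. Passing to a subinterval, we may assume that $\Delta=x(t)-x(s)$ has norm $r$.

\emph{Case 1: the projection of $\Delta$ onto $T$ has norm at least $r/2$.} Let $u$ be its direction and $v$ the associated field. By \eqref{test},
$$r/4\le2\sqrt{\eps|I|}+(\lambda+C\Lambda\eta_j\mu_j)\,|I|/r .$$
Since $\Lambda\eta_j\le1/\Lambda$, this gives $r^2\le(C\lambda+\mu_j/2)|I|$.

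\emph{Case 2: there is a unit vector $\nu\perp T$ with $\langle\nu,\Delta\rangle\ge r/2$.} Apply Proposition~\ref{p:good} with $a=x(s)$, $\nu_0=0$ and $\tau=1/(2K)$. By continuity $x(I)$ contains $K$ points with $\tau$-separated $\ell$-values, so it contains a $C$-good point $b$. Dividing the field in \eqref{field} by $r$, we obtain $w$ with
$$\langle\nu,w(b)\rangle=1,\qquad|w(b)|\le C,\qquad\Lip(w)\le C/r,\qquad|\langle w(\hat x),g\rangle|\le C\lambda/r\ \text{ on }I.$$
Choose $I'\subset I$ with $b\in x(I')$ and $r(I')=\eta_jr$. Every unit vector in $T+\R w(b)$ has the form $\sigma w(b)+u$ with $u\in T$, $|\sigma|\le1$ and $|u|\le C$. Take the corresponding combination of $w$ and the field of $u/|u|$. It shows that $I'$ has type $j+1$, if $C_1$ is a large enough constant. Hence $\eta_j^2r^2\le\mu_{j+1}|I'|\le\mu_{j+1}|I|$.

One of the two cases always occurs, and the second is impossible for $j=d$. This proves \eqref{rec}.
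\end{proof}

Given $I$ and $\lambda\ge\max(\eps,\osc(I))$, we put, for a vector field $v$ and $\phi\in\R$,
$$\|v\|_\phi=\lambda\Lip(v)+\sup_I|\langle v(\hat x),g\rangle-\phi| .$$
This is a seminorm in the pair $(v,\phi)$. It does not increase when $I$ and $\lambda$ shrink. If $b\in x(I)$ and $(b,u,\phi)$ is $M$-extendable, the field in \eqref{field} satisfies
\begin{equation}\label{norm}
\|v\|_\phi\le CM\lambda .
\end{equation}

\begin{lemma}\label{l:time}
Let $\|E\|_1\le\eta\le\Theta^{-2}$, $a\in x(I)$ and $e=|E(a)|$. Then $|I|\le64\Theta\lambda e^2$ and $r(I)\le8\Theta\lambda e$. Moreover, for $s\le t$ in $I$,
$$\langle E(a),x(t)-x(s)\rangle\le(2\eps+64\Theta^2\eta\lambda)\,e^2 .$$
\end{lemma}

\begin{proof}
By Proposition~\ref{p:window}, \eqref{test} holds with $\mu=\Theta\lambda$. Since $C\Lambda\Theta\eta\le\frac14$, it gives
\begin{equation}\label{euler}
\langle E(x(s)),x(t)-x(s)\rangle+\tfrac12(t-s)\le|E(x(s))|\sqrt{\eps(t-s)} .
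\end{equation}
Take $[s,t]=I$ and $e_0=|E(x(s))|$. Then $|I|/2\le2e_0\sqrt{\Theta\lambda|I|}$, so $|I|\le16\Theta\lambda e_0^2$ and $r(I)\le4\Theta\lambda e_0$. Thus $E$ varies on $x(I)$ by at most $4\Theta\eta e_0\le e_0/2$. So $e_0\le2e$, which proves the first two bounds.

For general $s\le t$, \eqref{euler} gives $\langle E(x(s)),x(t)-x(s)\rangle\le\frac\eps2|E(x(s))|^2\le2\eps e^2$. Replacing $E(x(s))$ by $E(a)$ costs at most $(\eta/\lambda)\,r(I)^2$.
\end{proof}

Next we show that a trajectory cannot climb, however much time it has.

\begin{prop}\label{p:climb}
For all $s\le t$ in $I_0$ one has $F(x(t))-F(x(s))\le\Lambda^C\eps$.
\end{prop}

\begin{proof}
Call $I=[s,t]$ a \emph{climb} if $F(x(s))\le F\circ x\le F(x(t))$ on $I$. Its \emph{height} is $\lambda=F(x(t))-F(x(s))$ and its \emph{summit} is $a=x(t)$. For $k=1,\dots,K$, let $b_k$ be the point at which it first reaches the level $F(x(s))+k\lambda/K$. Each $b_k$ is the summit of a subclimb of any prescribed height up to $\lambda/K$. Seminorms on a climb are taken with $\lambda$ equal to its height. Put
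$$\tau=(32K\Theta)^{-1},\qquad M=\tau^{-K},\qquad\eta_j=M^{2j-2d-4}\quad(0\le j\le d).$$
A climb is \emph{at stage $j$} if there are a field $E$ and a $j$-dimensional vector space $\cH$ of fields such that $h\mapsto h(a)$ is injective on $\cH$ and
$$\|E\|_1\le\eta_j,\qquad|E(a)|\,\|h\|_0\le\eta_j|h(a)|\quad\text{for all }h\in\cH .$$

We show three things. Every climb contains one at stage $0$. No climb is at stage $d$. A climb at stage $j<d$ contains one at stage $j+1$. In each step the height is divided by at most $\Lambda^C$, and we only need the heights to exceed $8K\eps$. So there is no climb of height $\Lambda^C\eps$ if $C$ is large, which proves the proposition.

1) \emph{Stage $0$.} Apply Proposition~\ref{p:good} with $r=r(I)$, $\nu=0$ and $\nu_0=1$. Some $b_k$ is $M$-good, necessarily with $\phi=\lambda$. Let $E$ be the field from \eqref{field}, divided by $\lambda$. By \eqref{norm}, $\|E\|_1\le\eta_0$ on the subclimb with summit $b_k$ and height $M^{-2}\eta_0\lambda$.

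2) \emph{Normalisation.} Consider a climb at stage $j$ and put $\eta=2\eta_j$. Lemma~\ref{l:time} shows that $E(a)\ne0$, as $|I|>0$. Subtract from $E$ the field $h\in\cH$ for which $h(a)$ is the orthogonal projection of $E(a)$ onto $\cH(a)=\{h(a):h\in\cH\}$. This field has $\|h\|_0\le\eta_j$, and the subtraction does not increase $|E(a)|$. So we may assume that $E(a)\perp\cH(a)$, with $\eta$ in place of $\eta_j$ in the two bounds. By Lemma~\ref{l:time} again, $e=|E(a)|>0$. In particular $j<d$.

3) \emph{A new direction.} Put $\nu=E(a)/e$ and $r=8\Theta\lambda e\ge r(I)$. We apply Proposition~\ref{p:good} to
$$\ell(b)=\frac1{2r}\bigl(\langle\nu,b-a\rangle-e\,(F(b)-F(a))\bigr).$$
For $i<k$, Lemma~\ref{l:time} gives $\langle\nu,b_k-b_i\rangle\le\lambda e/(2K)$, while $F(b_k)-F(b_i)\ge\lambda/K$. Hence $\ell(b_i)-\ell(b_k)\ge\tau$, and one of these points, say $b$, is $M$-good. Let $w$ be the associated field and $\phi$ the associated constant, so that
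$$|w(b)|\le Mr,\qquad|\phi|\le M\lambda,\qquad\langle\nu,w(b)\rangle-e\phi=2r .$$
Put $h_0=w-\phi E$. Since $|E(b)-E(a)|\le\eta r/\lambda\le e$, we have
$$\langle\nu,h_0(b)\rangle\ge2r-M\eta r\ge r,\qquad|h_0(b)|\le2Mr,\qquad|E(b)|\le2e .$$
Pass to the subclimb with summit $b$ and height $\eta\lambda$, and write $\|\cdot\|'$ for its seminorms. By \eqref{norm}, $\|h_0\|'_0\le\|w\|'_\phi+|\phi|\,\|E\|'_1\le CM\eta\lambda$.

4) \emph{Stage $j+1$.} Let $h=\sigma h_0+h_1$ with $\sigma\in\R$ and $h_1\in\cH$. We have $h_1(a)\perp\nu$ and $|h_1(b)-h_1(a)|\le r\Lip(h_1)\le8\Theta\eta|h_1(a)|$. Therefore
$$|\sigma|r\le|h(b)|+8\Theta\eta|h_1(a)|,\qquad|h_1(a)|\le2|h_1(b)|\le2|h(b)|+4M|\sigma|r .$$
As $32\Theta M\eta\le\frac12$, it follows that $|\sigma|r\le4|h(b)|$ and $|h_1(a)|\le18M|h(b)|$. So $\cH+\R h_0$ has dimension $j+1$, and evaluation at $b$ is injective on it. Finally, since $e\lambda\le r$,
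$$|E(b)|\,\|h\|'_0\le2e\,|\sigma|\,CM\eta\lambda+2\eta|h_1(a)|\le CM\eta|h(b)|\le\eta_{j+1}|h(b)| .$$
Thus the subclimb is at stage $j+1$.
\end{proof}

\begin{prop}\label{p:rate}
Let $c_*\in\R$ and let $c_0$ be as in Proposition~\ref{p:loj}. Suppose that $|x|\le R+1$ and $|F\circ x-c_*|\le c_0$ on $I_0$. If $t\in I_0$ has distance at least $T>0$ from both endpoints, then
$$|F(x(t))-c_*|\le\Lambda^C(\eps+T^{-\kappa}).$$
The constant $C$ and the smallness of $\eps$ may also depend on $c_*$.
\end{prop}

\begin{proof}
Let $c=F(x(t))-c_*$ and $\eta=\Theta^{-3}$. We may assume that $\eta|c|/2$ exceeds both $\eps$ and the bound in Proposition~\ref{p:climb}. Suppose that $c>0$. Then $F\circ x-c_*\ge c/2$ at all earlier times. Cover $[c/2,c_0]$ by at most $\Lambda^C$ windows $[c',(1+\eta)c']$ with $c'\ge c/2$.

Let $I$ run from the first to the last visit of $F\circ x-c_*$ to one such window. Proposition~\ref{p:climb} gives $\osc(I)\le\lambda:=3\eta c'$. Apply Proposition~\ref{p:loj} at the initial point $b$ of $x(I)$, and divide the field in \eqref{field} by $F(b)-c_*$. By \eqref{norm} we obtain $E$ with $\|E\|_1\le C\eta$ and $|E(b)|\le(c')^{\alpha-1}$. Lemma~\ref{l:time} now yields $|I|\le(c')^{2\alpha-1}\le(c/2)^{2\alpha-1}$.

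Summing over the windows gives $T\le\Lambda^Cc^{2\alpha-1}$, which is the claim. If $c<0$, then $F\circ x-c_*\le c/2$ at all later times, and the same argument applies to those.
\end{proof}

\section{The proofs of the main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{thm:path}}

Let $N$ run through the powers of two. By (A.1), $(\gamma_n)$ is decreasing, $\gamma_{2n}\asymp\gamma_n$, and $\delta_n$ decays faster than every power of $\log n$. Moreover, for every $C$ and some $\sigma>0$,
\begin{equation}\label{steps}
\sum_{j\ge0}\delta_{2^jN}(\log2^jN)^C\preceq\delta_N,\qquad(N\gamma_N)^{-\kappa}\preceq\gamma_NN^{-2\sigma},\qquad(N\gamma_N)^{-1/2}\preceq N^{-\sigma}.
\end{equation}
The second relation is where $\gamma<\bar\gamma$ enters.

1) \emph{Interpolation.} Put $t_n=\sum_{k\le n}\gamma_k$ and let $x$ interpolate $x(t_n)=X_n$ linearly. On $[t_{k-1},t_k)$ let $\hat x=X_{k-1}$, $g=g_k$ and $D=D_k$, so that $\dot x=-g+D$. Put $I_N=[t_N,t_{2N}]$ and $I_N^+=[t_{N/2},t_{4N}]$. These intervals, and the gaps between their endpoints, have length $\asymp N\gamma_N$. By (B.1) and summation by parts, on $I_N^+$,
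$$D\preceq1,\qquad x-\hat x\preceq\gamma_N,\qquad\int_s^tD\preceq\sqrt{\gamma_N(t-s)} .$$
So $x$ is an $\eps_N$-trajectory on $I_N^+$ with $\eps_N=\gamma_N(\log N)^C$. The length condition holds because $\gamma_N\cdot N\gamma_N=\delta_N^2$.

2) \emph{Convergence.} By Proposition~\ref{p:climb}, $F\circ x$ rises by an amount $\preceq\gamma_N$ within $I_N$. These bounds are summable over $N$, so $F(x(t))$ converges to some $c_*$. Propositions~\ref{p:rate} and \ref{p:window}, together with \eqref{steps}, give
\begin{equation}\label{basic}
F(x(t))-c_*\preceq\gamma_N,\qquad x(t)-x(s)\preceq\sqrt{\gamma_N(t-s)}\preceq\delta_N
\end{equation}
on $I_N$, and hence on $I_N^+=I_{N/2}\cup I_N\cup I_{2N}$. By \eqref{steps}, $X_n$ converges to a point $b=X_\infty$, and $X_n-b\preceq\delta_n$. The mean of $g=D-\dot x$ over $I_N$ tends to zero. As $\partial F$ is upper semicontinuous with compact convex values, $b$ is critical.

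We record a consequence of Lemma~\ref{l:sew} and \eqref{basic}. Let $f$ be Lipschitz near $b$. Let $h\preceq1$ and $\int_s^th\preceq\sqrt{\gamma_N(t-s)}$ on $I_N^+$. Then, on $I_N^+$,
\begin{equation}\label{freeze}
\int_s^t\bigl(f(x)-f(b)\bigr)h\preceq\delta_N\sqrt{\gamma_N(t-s)}+\gamma_N(t-s)\preceq\delta_N\sqrt{\gamma_N(t-s)} .
\end{equation}
The same holds with $\hat x$ in place of $x$.

3) \emph{The Poisson equation.} Let $v$ be the field of Proposition~\ref{p:poisson} at $b$, and put $V=v(b)$. Integrate \eqref{poisson} at $\hat x$ over $[t_N,t_n]$, where $N<n\le2N$. By \eqref{basic} the right hand side contributes $\preceq\delta_N^2$. By \eqref{freeze} with $h=g$, replacing $v(\hat x)$ by $V$ also costs $\preceq\delta_N^2$. Since $g=D-\dot x$, we obtain
$$\sum_{k=N+1}^n\gamma_k\bigl(\Phi(X_{k-1})-\Phi(b)-V^\top D_k\bigr)+V^\top(X_n-X_N)\preceq\delta_N^2 .$$
Let $r_N$ be the diameter of $x(I_N)$. Summation by parts gives
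\begin{equation}\label{key}
\sum_{k=N+1}^n\bigl(\Phi(X_{k-1})-\Phi(b)-V^\top D_k\bigr)\preceq\sqrt N\Bigl(\frac{r_N}{\delta_N}+\delta_N\Bigr).
\end{equation}
Since $r_N\preceq\delta_N$, summing over $N$ and using (B.1) proves $\bar\Phi_n-\Phi(b)\preceq n^{-1/2}$.

4) \emph{The linear system.} Assume now (B.2). Put $H=D^2F(b)$ and $B=D\Phi(b)$. Expanding \eqref{poisson} to first order at $b$ gives $V^\top H=B$. Thus the range of $B^\top$ lies in the range of $H$, and $\ker H\subset\ker B$.

In particular $\tilde D=D-\Pi D$ takes values in the range of $H$. On $I_N^+$, let $U$ be the solution of
$$\dot U=-HU+\tilde D$$
with values in that range, whose components along positive eigenvalues of $H$ vanish at the left endpoint and whose components along negative eigenvalues vanish at the right endpoint. For an eigenvalue $\theta>0$ and the left endpoint $s_0$, the corresponding component equals
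$$e^{-\theta(t-s_0)}\int_{s_0}^t\tilde D+\int_{s_0}^t\theta e^{-\theta(t-s)}\Bigl(\int_s^t\tilde D\Bigr)ds .$$
The negative eigenvalues are treated in the same way, backwards in time. Hence $U\preceq\sqrt{\gamma_N}$. Moreover $\int_s^tU\preceq\sqrt{\gamma_N(t-s)}$. This is clear for $t-s\le1$, and otherwise follows from $\int_s^tU=H^+(\int_s^t\tilde D-U(t)+U(s))$.

5) \emph{Motion along the critical set.} Put $y=x-U$. For large $N$, Taylor's formula gives
$$\dot y+\nabla F(y)=\Pi D-\bigl(D^2F(x)-H\bigr)U+\cO\bigl(|U|^2+|x-\hat x|\bigr).$$
We integrate the three terms using (B.2), then \eqref{freeze} with $h=U$, and then $\gamma_N(t-s)\preceq\delta_N\sqrt{\gamma_N(t-s)}$. This yields
$$y(t)-y(s)+\int_s^t\nabla F(y)\preceq\delta_N\sqrt{\gamma_N(t-s)} .$$
So $y$ is an $\eps_N'$-trajectory on $I_N^+$ for the much smaller value $\eps_N'=\gamma_N\delta_N^2(\log N)^C$. It also converges to $b$ as $N\to\infty$. Proposition~\ref{p:rate} and \eqref{steps} give $F(y)-c_*\preceq\gamma_N(\delta_N^2+N^{-2\sigma})$ on $I_N$.

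By Proposition~\ref{p:window}, $y(I_N)$ therefore has diameter $\preceq\delta_N(\delta_N+N^{-\sigma})$. Since $U\preceq\sqrt{\gamma_N}\preceq\delta_NN^{-\sigma}$, we conclude that
$$r_N\preceq\delta_N\,(\delta_N+N^{-\sigma}).$$

6) \emph{Synthesis.} The columns of $V-H^+B^\top$ lie in $\ker H\subset\ker B$. As $J=BH^+$, this gives $(V^\top-J)D_k=(V^\top-J)\Pi D_k$. By (B.2), \eqref{key} and step 5,
$$\sum_{k=N+1}^n\bigl(\Phi(X_{k-1})-\Phi(b)-JD_k\bigr)\preceq\sqrt N\,(\delta_N+N^{-\sigma})\qquad(N<n\le2N).$$
The last factor decays faster than every power of $\log N$. So the left hand side is $o(\sqrt N)$, and summing over $N$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

Let $Y_k$ be martingale differences with $|Y_k|\le\rho\,\psi(Z_k)$ for a number $\rho>0$. The exponential moment of $\psi$ gives $\E[e^{\langle\theta,Y_k\rangle/\rho}\,|\,\cF_{k-1}]\le e^{C|\theta|^2}$ for small $\theta$. Taking $|\theta|$ of order $(n-l)^{-1/2}$, we obtain constants $c,C>0$ with
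\begin{equation}\label{bern}
\mathbb P\Bigl(\Bigl|\sum_{k=l+1}^nY_k\Bigr|>u\rho\sqrt{n-l}\Bigr)\le Ce^{-cu}\qquad(u>0).
\end{equation}
Apply this to $Y_k=\mathbf 1_{\{|X_{k-1}|\le R\}}D_k$ with $u=(\log n)^2$. By the Borel--Cantelli lemma, (B.1) holds almost surely on $\mathbb B$. This proves part (1).

For part (2), fix a closed ball $S\subset\cS$ with rational centre and radius, and an integer $A$. Put $\rho_n=\delta_n(\log n)^A$. Let $S_n\subset S$ be a $1/n$-net with $\cO(n^d)$ points, each of norm at most $R$, for $S\cap\{|x|\le R\}$. For $x\in S_n$ consider the martingale differences
$$Y_k=\mathbf 1_{\{X_{k-1}\in S,\ |X_{k-1}|\le R,\ |X_{k-1}-x|\le\rho_n\}}\bigl(\xi(X_{k-1},Z_k)-\xi(x,Z_k)\bigr).$$
By (A.3), \eqref{bern} and Borel--Cantelli, almost surely $\sum_{k=l+1}^nY_k\preceq\rho_n\sqrt{n-l}$, uniformly in $l<n$ and $x\in S_n$. This holds simultaneously for all $S$ and $A$.

On $\mathbb B\cap\{X_\infty\in\cS\}$, choose $S$ with $X_\infty$ in its interior, and let $x$ be the point of $S_n$ nearest to $X_\infty$. Since $X_n-X_\infty\preceq\delta_n$, a suitable $A$ makes all indicators with $n/8<k\le n$ equal to one for large $n$. Also $\psi(Z_n)\preceq1$ almost surely, and $n^{-1/2}\preceq\delta_n$. Consequently,
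\begin{equation}\label{noise}
\sum_{k=l+1}^n\bigl(D_k-\xi(X_\infty,Z_k)\bigr)\preceq\delta_n\sqrt{n-l}+\frac{n-l}n\preceq\delta_n\sqrt{n-l}\qquad(n/8\le l<n).
\end{equation}
By (A.3), $\Pi\,\xi(X_\infty,Z_k)=0$, so (B.2) holds. Theorem~\ref{thm:path} and \eqref{noise} give \eqref{expansion}.

It remains to prove stable convergence. We use the following result from \cite[Section 8.1]{DK23}. Suppose that, on an event, a martingale difference array for a fixed filtration satisfies the conditional Lindeberg condition and its summed conditional covariances converge in probability to $\Gamma$. Then its row sums converge stably to $\cN(0,\Gamma)$ on that event.

Take the array $n^{-1/2}\mathbf 1_{\{|X_{k-1}|\le R\}}D_k$, $k\le n$. The Lindeberg condition follows from (A.2). On $\mathbb B\cap\{X_\infty\in\cS\}$ we have $\Sigma(X_{k-1})\to\Sigma(X_\infty)$ by (A.3). Stable convergence is preserved under multiplication by the random matrix $J$ and under addition of terms that tend to zero. So the claim follows from Theorem~\ref{thm:path}. \qed

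\section{Appendix}

One polynomial model shows that the exceptional set, the restriction on the step-sizes and the averaging of outputs are all needed, even without noise. For an integer $k\ge6$ let
$$\Phi(u,z)=(u+z^2,\ z^k),\qquad F_0=\tfrac12|\Phi|^2,\qquad D_n=0 .$$
Let $p_2\le0$ and $z_0>0$. Let $\gamma_n=C_\gamma n^{-\gamma}$ with any $\gamma\in(\frac12,1)$, or $\gamma_n=C_\gamma n^{-1/2}e^{-\sqrt{\log n}}$. As $F_p$ is coercive, for small $C_\gamma$ the iterates $X_n=(u_n,z_n)$ are bounded and $z_n>0$.

\begin{prop}
One has $X_n\to X_\infty=(p_1,0)$, and there is $c>0$ such that for large $n$:
\begin{enumerate}
\item[(i)] if $p_2=0$, then $|\bar\Phi_n-\Phi(X_\infty)|\ge cn^{-1/3}$;
\item[(ii)] if $p_2<0$, $\gamma_n=C_\gamma n^{-\gamma}$ and $\gamma>\frac12+\frac1k$, then $|\bar\Phi_n-\Phi(X_\infty)|\ge n^{-1/2+c}$;
\item[(iii)] if $p_2<0$, then $|\Phi(\bar X_n)-\Phi(X_\infty)|\ge cn^{-1/4}$.
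\end{enumerate}
\end{prop}

Thus $\mathcal P$ is nonempty, and $\bar\gamma$ cannot be chosen independently of the model. On an open set of data, averaging the parameters misses the rate $n^{-1/2}$ for all these step-sizes.

\begin{proof}
Put $\rho_n=u_n+z_n^2-p_1$ and $a_n=kz_n^{k-2}(z_n^k-p_2)$. Then $a_n\asymp z_n^q$, where $q=k-2$ if $p_2<0$ and $q=2k-2$ if $p_2=0$. The recursion reads
$$u_n=u_{n-1}-\gamma_n\rho_{n-1},\qquad z_n=z_{n-1}\bigl(1-\gamma_n(2\rho_{n-1}+a_{n-1})\bigr).$$
So $\log z_n-2u_n$ has increments $-\gamma_na_{n-1}+\cO(\gamma_n^2)$. Hence $z_n\asymp w_n:=\exp(-\sum_{j\le n}\gamma_ja_{j-1})$. It follows that $w_n^{-q}-w_{n-1}^{-q}\asymp\gamma_n$, and therefore $z_n\asymp t_n^{-1/q}$. Then $\rho_n=(1-\gamma_n)\rho_{n-1}+o(\gamma_n)$, so $\rho_n\to0$ and $X_n\to(p_1,0)$.

The second coordinate of $\bar\Phi_n$ is at least $ct_n^{-k/q}$, and $t_n\asymp n\gamma_n=\cO(\sqrt n)$. This gives (i) and (ii).

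For (iii), the first coordinate of $\Phi(\bar X_n)-\Phi(X_\infty)$ equals
$$\frac1n\sum_{j=1}^n\frac{u_{j-1}-u_j}{\gamma_j}-\operatorname{Var}(z_0,\dots,z_{n-1}),$$
where $\operatorname{Var}$ is the empirical variance. The first term is $\cO(1/t_n)$ by summation by parts. For a small fixed $\theta>0$ we have $z_j\ge2z_i$ whenever $j\le\theta n$ and $n/2\le i\le n$. So the variance is at least $ct_n^{-2/(k-2)}\ge ct_n^{-1/2}$, which proves (iii).
\end{proof}

\end{document}
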